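\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
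\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\Mackey}{Mackey}
\DeclareMathOperator{\Sheaf}{Sheaf}
\DeclareMathOperator{\Sky}{Sky}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title[Mackey functors and Weyl sheaves with transfers]{Mackey functors and Weyl sheaves for totally disconnected groups and arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a totally disconnected locally compact group and $\Lambda$ any commutative ring. We prove that $G$-Mackey functors over $\Lambda$ are equivalent to Weyl sheaves on a space of compact subgroups of $G$, equipped with transfers at just those primes which divide the order of $G$ and are not units in $\Lambda$. None of these primes can be left out. For profinite $G$ and $\Lambda=\bQ$ there are no transfers, and we recover the theorem of Barnes and Sugrue.

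For profinite $G$ we show that, as soon as one such prime exists, there is no linear equivalence at all between Mackey functors and Weyl sheaves without transfers. We also classify the simple Mackey functors of a profinite group in positive characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A rational Mackey functor for a finite group $G$ amounts to one representation of the Weyl group $W_GH=N_G(H)/H$ for each conjugacy class of subgroups $H$. This is due to Th\'evenaz and Webb \cite{tw90,tw95} and to Greenlees and May \cite[Appendix A]{gm95}. Barnes and Sugrue \cite{BS} found the profinite form of this statement, an exact equivalence
\begin{equation}\label{eq:BS}
\Weyl_\bQ(G)\simeq\Mack_\bQ(G).
\end{equation}
On the left are the equivariant sheaves on the space of closed subgroups whose stalk at $K$ is fixed by $K$. The equivalence is the basis of the algebraic model for rational $G$-spectra \cite{BSspectra}, which Balchin, Barnes and Barthel \cite{BBB} have made symmetric monoidal.

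Two hypotheses are made in \eqref{eq:BS}: the group is compact and the coefficients are rational. Mackey functors make sense without either. They can be defined on the compact open subgroups of any totally disconnected locally compact (t.d.l.c.) group, such as $GL_n(\bQ_p)$ or a discrete group, see Castellano, Mazza and Nucinkis \cite{CMN}. Moreover, basic examples such as Galois cohomology consist largely of torsion.

Our main result removes both hypotheses. Say that a prime \textbf{divides the order} of $G$ if it divides the index of one compact open subgroup in another. For a commutative ring $\Lambda$, let $\pi(G,\Lambda)$ be the set of such primes which are not units in $\Lambda$. For each set of primes $\pi$ we define a category $\Weyl^\pi_\Lambda(G)$ of \textbf{Weyl sheaves with $\pi$-transfers}, and a functor $\Mackey$ given by equivariant sections.

\begin{xxthm}\label{thm:A}
Let $G$ be a t.d.l.c.\ group, $\Lambda$ a commutative ring and $\pi$ a set of primes. The functor
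\[
\Mackey\colon\Weyl^\pi_\Lambda(G)\lra\Mack_\Lambda(G)
\]
is an equivalence if and only if $\pi\supseteq\pi(G,\Lambda)$. In that case exactness of Mackey functors is detected on stalks.
\end{xxthm}

This is Theorem \ref{thm:main}. The sheaves live on the set of all compact subgroups of $G$, with a topology depending on $\pi$. Write $\rho K$ for the smallest closed normal subgroup of $K$ whose quotient is a prosoluble pro-$\pi$ group. The subgroups $L$ lying in every neighbourhood of $K$ are those with $\rho K\leq L\leq K$, and a transfer from the stalk at $L$ to the stalk at $K$ is given only when such an $L$ is open in $K$. All induction maps of the Mackey functor are recovered from these by a formula.

When $\pi$ is empty we have $\rho K=K$, there are no transfers, and we write $\Weyl_\Lambda(G)$. Thus \eqref{eq:BS} holds as it stands for every t.d.l.c.\ group and every ring in which the order of $G$ is invertible. Over a local ring of residue characteristic $p$ one can take $\pi=\{p\}$, and the transfers are then generated by those along normal subgroups of index $p$. The model simplifies less as $\pi$ grows. For prosoluble $G$ and $\Lambda=\bZ$ it is little more than a restatement of the definition, so integral questions are best treated one prime at a time.

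One may ask whether a different functor, or a different space, would avoid the transfers. For profinite groups, Theorem \ref{thm:noequiv} and Proposition \ref{prop:site} show that it would not.

\begin{xxthm}\label{thm:B}
Let $G$ be profinite. The categories $\Mack_\Lambda(G)$ and $\Weyl_\Lambda(G)$ are equivalent as $\Lambda$-linear categories if and only if $\pi(G,\Lambda)$ is empty. If it is not empty, then $\Mack_\Lambda(G)$, with its box product, is not symmetric monoidally equivalent to the category of modules on any ringed site.
\end{xxthm}

For non-compact $G$ we prove only the failure of the functor in Theorem \ref{thm:A}, and we leave open whether some other equivalence could exist.

As an application we extend the classification of simple Mackey functors \cite{tw90} to profinite groups, see Theorem \ref{thm:simple}. In characteristic $p$ a condition appears which is invisible for finite groups. Call a closed subgroup $K$ \textbf{$p$-open} if the supernatural number $[N_G(O^pK):K]$ has finite $p$-part.

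\begin{xxthm}\label{thm:C}
Let $G$ be profinite and $k$ a field of characteristic $p>0$. The isomorphism classes of simple $G$-Mackey functors over $k$ correspond bijectively to the conjugacy classes of pairs $(K,X)$, where $K$ is a $p$-open subgroup and $X$ is a simple discrete $kW_GK$-module, taken up to isomorphism.
\end{xxthm}

Besides \eqref{eq:BS}, the closest earlier results concern discrete groups. For finite $G$, Th\'evenaz and Webb \cite[Sections 9 and 10]{tw95} split the $p$-local Mackey functors into factors indexed by the $p$-perfect subgroups, and reduce each factor to a Weyl group. The rational case for infinite discrete groups is due to Degrijse, Hausmann, L\"uck, Patchkoria and Schwede \cite[Section 2.3]{DHLPS}. We compare with these in Example \ref{ex:discrete}. Barnes and Taggart \cite{BT} give a description of another kind, as a (co)limit over the finite quotients of a profinite group.

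Our two functors are modelled on those of \cite{BS}, which in turn draw on Greenlees' work on compact Lie groups \cite{gre98}. The inclusions $\rho K\leq L\leq K$ play a role like that of his cotoral inclusions. The proof in \cite{BS} relies on the rational structure theory for the finite quotients of $G$, which is not available to us. We replace it by a partition of unity, Lemma \ref{lem:partition}, which is a form of Dress' induction theorem \cite{dress73}.

\subsection{Organisation}
Section \ref{sec:basics} sets up the space of subgroups and the two categories. The functors between them are built in Section \ref{sec:functors}, and Theorem \ref{thm:A} is proved in Section \ref{sec:equivalence}. Section \ref{sec:consequences} contains examples and the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Mackey functors and sheaves with transfers}\label{sec:basics}

Throughout, $G$ is a Hausdorff t.d.l.c.\ group, $\Lambda$ is a commutative ring and $\pi$ is a set of primes.

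\subsection{Basic facts on t.d.l.c.\ groups}

Let $\cU$ be the set of compact open subgroups of $G$. By van Dantzig's theorem it is a neighbourhood basis of the identity. For a closed subgroup $H$, let $\sub H$ be the set of compact subgroups of $H$. We write ${}^gK=gKg^{-1}$.

For $K\in\sub G$, let $\cN(K)$ be the set of $N\in\cU$ normalised by $K$. Any $U\in\cU$ has finitely many $K$-conjugates, and their intersection lies in $\cN(K)$. So $\cN(K)$ is again a neighbourhood basis of the identity, and every open set containing $K$ contains some $KN$ with $N\in\cN(K)$. If $K\leq H\in\cU$, the open normal subgroups of $H$ are cofinal in $\cN(K)$.

For a profinite group $K$, let $\rho K$ be the intersection of the open normal subgroups whose quotient is a soluble $\pi$-group. For $\pi=\{p\}$ this is $O^pK$. We write
\[
L\preceq K\qquad\text{if $L$ is closed and}\quad\rho K\leq L\leq K.
\]
Finite soluble $\pi$-groups are closed under subgroups, quotients and extensions. Hence $\rho$ preserves inclusions, commutes with continuous surjections, and satisfies $\rho L=\rho K$ whenever $L\preceq K$, see \cite[Lemma 3.4.1]{rz}. In particular $\preceq$ is transitive.

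\subsection{Mackey functors for t.d.l.c.\ groups}

If $K$ acts on a set $Y$, then $K_x$ is the stabiliser of $x\in Y$ and $[K\backslash Y]$ is a set of orbit representatives.

\begin{definition}
A \textbf{$G$-Mackey functor} $M$ over $\Lambda$ consists of $\Lambda$-modules $M(H)$ for $H\in\cU$, and linear maps
\[
R^H_V\colon M(H)\to M(V),\qquad I^H_V\colon M(V)\to M(H),\qquad C_g\colon M(H)\to M({}^gH)
\]
for $V\leq H$ in $\cU$ and $g\in G$. The maps $R^H_H$, $I^H_H$ and $C_h$ for $h\in H$ are the identity of $M(H)$. Restriction and induction are transitive and commute with conjugation, and $C_{gh}=C_gC_h$. Finally, for $U,V\leq H$ in $\cU$ the \textbf{Mackey formula} holds:
\[
R^H_UI^H_V=\sum_{x\in[U\backslash(H/V)]}I^U_{U_x}R^{H_x}_{U_x}C_x,
\]
where $C_x=C_h$ for $x=hV$. These form an abelian category $\Mack_\Lambda(G)$.
\end{definition}

Equivalently, $M$ is an additive functor on a category of spans, see \cite[Section 3]{CMN}. In particular there are projective generators $P_H$ with $\Hom(P_H,M)=M(H)$.

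For a profinite group $K$, let $A(K)$ be the Burnside ring of finite continuous $K$-sets. It is the union of the Burnside rings of the finite quotients of $K$. For a commutative ring $S$ put $A_S(K)=A(K)\otimes S$. Each closed $L\leq K$ gives a \textbf{mark} $\phi_L\colon A_S(K)\to S$, with $\phi_L[Y]=|Y^L|$. The marks are jointly injective when $S\subseteq\bQ$. We have $\phi_L\equiv\phi_{O^pL}$ modulo $p$, and
\begin{equation}\label{eq:markind}
\phi_L(I^H_Va)=\sum_{hV\in(H/V)^L}\phi_{h^{-1}Lh}(a).
\end{equation}

The rings $A_\Lambda(H)$ form a Mackey functor $A_\Lambda$. The ring $A_\Lambda(H)$ acts on any $M(H)$ by $[H/V]m=I^H_VR^H_Vm$. This action is compatible with restriction and conjugation and satisfies \textbf{Frobenius reciprocity}:
\[
a\cdot I^H_V(m)=I^H_V(R^H_V(a)\cdot m),\qquad I^H_V(b)\cdot n=I^H_V(b\cdot R^H_Vn).
\]
We omit the indices of $R$ and $I$ when they are clear.

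\subsection{The space of subgroups and its idempotents}

\begin{definition}
For $K\in\sub G$ and $N\in\cN(K)$, put
\[
B_N(K)=\{L\in\sub(KN)\mid\rho K\leq LN\}.
\]
We write $\sub_\pi G$ for the set $\sub G$ with the topology generated by these sets.
\end{definition}

Applying the properties of $\rho$ in $KN/N$, we see that a subgroup $L\in\sub(KN)$ lies in $B_N(K)$ exactly when $(\rho L)N=(\rho K)N$. Hence $B_N(K)=B_N(KN)$, and this set is invariant under $KN$. For $\pi=\emptyset$ it consists of the $L\leq KN$ with $LN=KN$. So for profinite $G$ the space $\sub_\emptyset G$ is the one used in \cite{BS}.

\begin{lemma}\label{lem:topology}
Let $K\in\sub G$ and $H\in\cU$.
\begin{enumerate}
\item The sets $B_N(K)$, for $N\in\cN(K)$, decrease with $N$ and form a neighbourhood basis of $K$. Their intersection is $\{L\mid L\preceq K\}$. Conjugation is a continuous action of $G$ on $\sub_\pi G$.
\item The set $\sub H$ is open. Given an open cover of $\sub H$, there is an open normal subgroup $N$ of $H$ such that each $B_N(U)$ with $N\leq U\leq H$ lies in a member of the cover.
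\item A subset $D\subseteq\sub H$ is clopen in $\sub H$ if and only if there is an open normal subgroup $N$ of $H$ such that membership of $L$ in $D$ depends only on $(\rho L)N$.
\item If $K,L\leq H$ and $\rho K$, $\rho L$ are not conjugate in $H$, then some $H$-invariant clopen subset of $\sub H$ contains $K$ but not $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $L\in B_N(K)$ and that $N'\in\cN(L)$ lies in $N$. If $J\in B_{N'}(L)$, then $J\leq KN$ and $\rho K\leq(\rho L)N\leq JN$. Thus
\begin{equation}\label{eq:nested}
B_{N'}(L)\subseteq B_N(K).
\end{equation}
This gives the first claim of (1). The second holds since a compact subgroup $L$ is the intersection of the groups $LN$. For the third, the action sends $gN\times B_N(K)$ into $B_{{}^gN}({}^gK)$.

For (2), we have $\sub H=B_H(H)$. When $\pi=\emptyset$, the space $\sub H$ is the limit of the finite sets $\sub(H/N)$ and so is compact. For general $\pi$ the topology is coarser, so $\sub H$ is still compact. Refine the cover by finitely many sets $B_{N_i}(K_i)$, take $N$ inside every $N_i$, and apply \eqref{eq:nested}.

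If $D$ satisfies the condition in (3), then $D$ and its complement are unions of sets $B_N(L)$. Conversely, apply (2) to a clopen set and its complement, and note that $B_N(LN)$ contains both $L$ and $(\rho L)N$.

For (4), compactness of $H$ gives an open normal subgroup $N$ with $(\rho K)N$ and $(\rho L)N$ not conjugate in $H$. Take the set of $J$ with $(\rho J)N$ conjugate to $(\rho K)N$.
\end{proof}

We need Dress' description of the prime ideals of a Burnside ring \cite{dress69}. Part (1) for general $S$ follows from the case $S=\bZ$ by base change.

\begin{theorem}[Dress]\label{thm:dress}
Let $Q$ be a finite group and $S$ a commutative ring.
\begin{enumerate}
\item Every prime ideal of $A_S(Q)$ is $\phi_L^{-1}(\fq)$ for some $L\leq Q$ and some prime ideal $\fq$ of $S$.
\item Let $S\subseteq\bQ$, let $q$ be the characteristic of $S/\fq$, and put $O^0L=L$. Then $\phi_L^{-1}(\fq)=\phi_{L'}^{-1}(\fq')$ if and only if $\fq=\fq'$ and $O^qL$ is conjugate to $O^qL'$.
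\end{enumerate}
\end{theorem}

Let $\bZ'\subseteq\bQ$ be obtained from $\bZ$ by inverting the primes outside $\pi$ that divide the order of $G$, and write $A'=A_{\bZ'}$. If $\pi\supseteq\pi(G,\Lambda)$, then $\Lambda$ is a $\bZ'$-algebra and $A'(H)$ acts on $M(H)$.

\begin{lemma}\label{lem:idempotents}
For $H\in\cU$ and an $H$-invariant clopen subset $D\subseteq\sub H$, there is a unique idempotent $e^H_D\in A'(H)$ whose mark at $L$ is $1$ if $L\in D$ and $0$ otherwise. It lies in $A'(H/N)$ for any $N$ as in Lemma \ref{lem:topology}(3).
\end{lemma}

\begin{proof}
Put $Q=H/N$. The spectrum of $A'(Q)$ is the union of the finitely many closed sets $Z_L=\{\phi_L^{-1}(\fq)\}_\fq$, for $L\leq Q$. A prime $q$ that is not a unit in $\bZ'$ either lies in $\pi$ or does not divide $|Q|$. In both cases $\rho O^qL=\rho L$. So by Theorem \ref{thm:dress}, $Z_L$ can meet $Z_{L'}$ only if $\rho L$ and $\rho L'$ are conjugate. The union of the sets $Z_{U/N}$ with $N\leq U\in D$ is therefore clopen, and its idempotent has the required marks. Uniqueness holds as the marks are jointly injective.
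\end{proof}

Comparing marks shows that $e^H_De^H_{D'}=e^H_{D\cap D'}$ and $R^H_Ve^H_D=e^V_{D\cap\sub V}$, and that these idempotents are compatible with conjugation. The set $B_N(K)$ is invariant and clopen in $\sub(KN)$. We write $e_{K,N}\in A'(KN/N)$ for its idempotent.

\begin{lemma}\label{lem:partition}
Let $N$ be an open normal subgroup of $H\in\cU$. There are elements $a_U\in e_{U,N}A'(U)$, for $N\leq U\leq H$, such that
\[
\sum_U I^H_U(a_U)=1.
\]
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $\fa=\sum_UI^H_U(e_{U,N}A'(U/N))$ is an ideal of $A'(H/N)$. Suppose that it lies in a prime ideal. Write this prime as $\phi_U^{-1}(\fq)$ with $N\leq U\leq H$ and $U$ as large as possible. By \eqref{eq:markind}, $\fq$ contains
\[
\phi_U(I^H_Ue_{U,N})=[N_H(U):U].
\]
So $\fq=(q)$ for a prime $q$ dividing this index, and $U$ is normal of index $q$ in some $U'\leq H$. Then $\phi_{U'}^{-1}(\fq)=\phi_U^{-1}(\fq)$, contrary to the choice of $U$. Hence $1\in\fa$.
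\end{proof}

\subsection{Equivariant sheaves with transfers}

\begin{definition}
A \textbf{Weyl sheaf} on $\sub_\pi G$ is an \'etale space $E\to\sub_\pi G$ of $\Lambda$-modules with a continuous action of $G$ that covers conjugation and is linear on stalks, such that each $K\in\sub G$ acts trivially on the stalk $E_K$.
\end{definition}

The group acts on sections by $(g*s)({}^gK)=g\,s(K)$. We write $E(O)^H$ for the continuous $H$-equivariant sections over an $H$-invariant open set $O$. If $L\preceq K$, every section defined near $K$ is defined at $L$. So there is a map $r^K_L\colon E_K\to E_L$ with $s(L)=r^K_Ls(K)$ for all such $s$.

The following lemma is proved in \cite{BS} for profinite $G$ and $\pi=\emptyset$.

\begin{lemma}\label{lem:localequiv}
Let $E$ be a Weyl sheaf and $a\in E_K$. For all small enough $N\in\cN(K)$ there is a section $s\in E(\sub(KN))^{KN}$ with $s(K)=a$.
\end{lemma}

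\begin{proof}
Represent $a$ by a section $s$ over some $B_{N_0}(K)$. The maps $(g,L)\mapsto g\,s(L)$ and $(g,L)\mapsto s({}^gL)$ from $KN_0\times B_{N_0}(K)$ to $E$ are continuous and lie over the same map to $\sub_\pi G$. As $E$ is \'etale, they agree on an open set. This set contains $K\times\{K\}$ because $K$ fixes $a$. Since $K$ is compact, it contains $KN\times B_N(K)$ for small $N$. Thus $s$ is $KN$-equivariant on $B_N(K)$. This set is clopen in $\sub(KN)$, so we may extend by zero.
\end{proof}

Suppose given linear maps $t^K_L\colon E_L\to E_K$ for all $L\preceq K$ with $L$ open in $K$, such that
\begin{enumerate}
\item[(T1)] $t^K_K$ is the identity and $t^K_Lt^L_J=t^K_J$;
\item[(T2)] $g\,t^K_L=t^{{}^gK}_{{}^gL}\,g$ for all $g\in G$.
\end{enumerate}
Let $V\leq H$ in $\cU$, and let $s$ be a $V$-equivariant section over $\sub V$, not necessarily continuous. For $x=hV\in H/V$, put $s_x=h*s$. If $K\in\sub H$ and $\rho K$ fixes $x$, then $K_x\preceq K$ and $K_x$ is open in $K$. So we may define
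\begin{equation}\label{eq:induction}
(I^H_Vs)(K)=\sum_{x\in[K\backslash(H/V)^{\rho K}]}t^K_{K_x}\,s_x(K_x).
\end{equation}
By (T2) and the trivial action of $K$ on $E_K$, each term depends only on the $K$-orbit of $x$.

\begin{definition}
A \textbf{Weyl sheaf with $\pi$-transfers} is a Weyl sheaf $E$ on $\sub_\pi G$ with maps $t^K_L$ satisfying (T1), (T2) and
\begin{enumerate}
\item[(T3)] if $V\preceq H$ in $\cU$ and $s\in E(\sub V)^V$, then $I^H_Vs$ is continuous.
\end{enumerate}
Morphisms are equivariant maps of sheaves of $\Lambda$-modules that commute with the transfers. We denote the category by $\Weyl^\pi_\Lambda(G)$.
\end{definition}

For $\pi=\emptyset$ the relation $\preceq$ is equality, so the transfers are identities and the axioms are vacuous. For profinite $G$, the category $\Weyl_\bQ(G)=\Weyl^\emptyset_\bQ(G)$ is therefore exactly that of \cite{BS}.

\begin{remark}\label{rem:stalkmackey}
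Axiom (T3) contains a Mackey formula for stalks. Let $J,L\preceq K$ with $L$ open in $K$. Represent $a\in E_L$ by $s\in E(\sub(LN))^{LN}$, where $N\in\cN(K)$ and $K\cap N\leq L$. Evaluating $I^{KN}_{LN}s$ at $K$ and at $J$ gives
\[
r^K_Jt^K_La=\sum_{g\in[J\backslash K/L]}t^J_{J\cap{}^gL}\,r^{{}^gL}_{J\cap{}^gL}(ga).
\]
\end{remark}

\section{The functors}\label{sec:functors}

We construct the functor $\Mackey$ for every $\pi$, and a functor $\Sheaf$ in the other direction when $\pi\supseteq\pi(G,\Lambda)$. The outcomes are recorded in Theorems \ref{thm:sheaftomack} and \ref{thm:macktosheaf}.

\subsection{Weyl sheaves with transfers determine Mackey functors}

\begin{construction}\label{con:mackey}
For $E\in\Weyl^\pi_\Lambda(G)$ and $H\in\cU$, put
\[
\Mackey(E)(H)=E(\sub H)^H.
\]
Restriction is restriction of sections, conjugation is $C_gs=g*s$, and induction is given by \eqref{eq:induction}. Lemma \ref{lem:axioms} verifies the axioms, and Lemma \ref{lem:continuous} shows that induction preserves continuity.
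\end{construction}

\begin{lemma}\label{lem:axioms}
On equivariant sections that are not necessarily continuous, these operations satisfy the axioms of a Mackey functor.
\end{lemma}

\begin{proof}
By (T2), $I^H_Vs$ is $H$-equivariant and induction commutes with conjugation. The Mackey formula for $R^H_UI^H_V$ results from splitting the sum \eqref{eq:induction} according to the $U$-orbits on $H/V$.

For transitivity of induction, let $V\leq U\leq H$. Choose representatives $x$ for the $K$-orbits on $(H/U)^{\rho K}$. For each $x$, choose representatives $y$ for the $K_x$-orbits on the $\rho K_x$-fixed points of the fibre of $H/V\to H/U$ over $x$. Since $\rho K_x=\rho K$, the points $y$ together represent the $K$-orbits on $(H/V)^{\rho K}$. Now $t^K_{K_x}t^{K_x}_{K_y}=t^K_{K_y}$ gives $I^H_UI^U_V=I^H_V$. The other axioms are immediate.
\end{proof}

\begin{lemma}\label{lem:continuous}
For all $V\leq H$ in $\cU$ and $s\in E(\sub V)^V$, the section $I^H_Vs$ is continuous.
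\end{lemma}

\begin{proof}
Let $K\in\sub H$. Choose an open normal subgroup $N$ of $H$ inside $V$ and put $U=KN$. Over $\sub U$, the Mackey formula writes $I^H_Vs$ as a sum of sections $I^U_{U_x}(s_x|_{\sub U_x})$. Those with $\rho U\leq U_x$ are continuous by (T3). For any other $x$, the normal subgroup $\rho U$ has no fixed point on $U/U_x$. If $L\in B_N(K)$, then $\rho L$ has the same image as $\rho U$ in $U/N$, so it has no fixed point either. These terms therefore vanish on $B_N(K)$, and $I^H_Vs$ is continuous near $K$.
\end{proof}

Morphisms of sheaves with transfers commute with \eqref{eq:induction}, so we have the following.

\begin{theorem}\label{thm:sheaftomack}
For every $\pi$, Construction \ref{con:mackey} defines a functor $\Mackey\colon\Weyl^\pi_\Lambda(G)\to\Mack_\Lambda(G)$.
\end{theorem}

\subsection{Mackey functors determine Weyl sheaves with transfers}

In this subsection we assume $\pi\supseteq\pi(G,\Lambda)$ and fix a Mackey functor $M$.

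\begin{definition}
The \textbf{stalk} of $M$ at $K\in\sub G$ is
\[
M_K=\colim_{N\in\cN(K)}e_{K,N}M(KN),
\]
where the maps are restriction followed by multiplication by the idempotent. For $K\leq H$ and $m\in M(H)$, the \textbf{germ} $m_K\in M_K$ is the class of $e_{K,N}R^H_{KN}m$, for any $N\leq H$ in $\cN(K)$. The \textbf{support} of $M$ is the set of $K$ with $M_K\neq0$.
\end{definition}

Every element of $M_K$ is a germ, and restricting $m$ does not change its germ. If $D\subseteq\sub H$ is invariant and clopen, then for small $N$ the set $B_N(K)$ lies in $D$ or in its complement. Hence
\begin{equation}\label{eq:germidem}
(e^H_Dm)_K=\begin{cases}m_K&\text{if }K\in D,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $m_K=0$, then $e_{K,N}Rm=0$ for small $N$. By \eqref{eq:germidem} it follows that $m_L=0$ for all $L\in B_N(K)$.

\begin{construction}\label{con:sheaf}
Let $\Sheaf(M)=\coprod_{K\in\sub G}M_K$. For $m\in M(H)$, let $\theta_H(m)$ be the section $K\mapsto m_K$ over $\sub H$. We have just seen that two such sections which agree at a point agree near it. So their images on open sets form the basis of a topology making $\Sheaf(M)$ an \'etale space of $\Lambda$-modules. A section is continuous exactly when it is locally of the form $\theta_H(m)$.

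Let $G$ act by $g\,m_K=(C_gm)_{{}^gK}$. Since $H$ acts trivially on $M(H)$, the section $\theta_H(m)$ is $H$-equivariant. In particular $K$ acts trivially on $M_K$. Near $(g,m_K)$ the action is the map $(gh,m_L)\mapsto\theta_{{}^gH}(C_gm)({}^{gh}L)$, with $h\in H$, and this is continuous. Thus $\Sheaf(M)$ is a Weyl sheaf.

Finally, let $L\preceq K$ with $L$ open in $K$. For $N\in\cN(K)$ with $K\cap N\leq L$, and $m\in M(LN)$, put
\[
t^K_L(m_L)=(I^{KN}_{LN}m)_K.
\]
Lemma \ref{lem:transfer} shows that this is well defined and satisfies (T1) and (T2). Axiom (T3) will follow from Lemma \ref{lem:germind} and Proposition \ref{prop:theta}.
\end{construction}

\begin{lemma}\label{lem:transfer}
The maps $t^K_L\colon M_L\to M_K$ are well defined and satisfy \textup{(T1)} and \textup{(T2)}.
\end{lemma}

\begin{proof}
The allowed subgroups $N$ are cofinal in $\cN(L)$, and they satisfy $K\cap LN=L$. If $N'\leq N$ are two of them, then $KN'$ acts transitively on $KN/LN$ with stabiliser $LN'$. The Mackey formula becomes
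\[
R^{KN}_{KN'}I^{KN}_{LN}=I^{KN'}_{LN'}R^{LN}_{LN'},
\]
so we may shrink $N$ freely. If $m_L=0$, we can therefore assume $e_{L,N}m=0$. Since $\rho L=\rho K$, the restriction of $e_{K,N}$ to $LN$ is $e_{L,N}$. Frobenius reciprocity gives $e_{K,N}I(m)=I(e_{L,N}m)=0$, so $t^K_L$ is well defined. The two axioms follow from those for induction in $M$.
\end{proof}

\begin{lemma}\label{lem:germind}
Let $V\leq H$ in $\cU$, $m\in M(V)$ and $K\in\sub H$. Then
\[
(I^H_Vm)_K=\sum_{x\in[K\backslash(H/V)^{\rho K}]}t^K_{K_x}(C_xm)_{K_x}.
\]
That is, $\theta_H(I^H_Vm)=I^H_V\theta_V(m)$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $N$ of $H$ inside $V$. The groups $K$ and $KN$ have the same orbits on $H/V$, and $(KN)_x=K_xN$. So
\[
R^H_{KN}I^H_Vm=\sum_{x\in[K\backslash(H/V)]}I^{KN}_{K_xN}RC_xm.
\]
If $\rho K$ fixes $x$, the germ at $K$ of the corresponding term is $t^K_{K_x}(C_xm)_{K_x}$ by definition. If not, then no $L\in B_N(K)$ lies in $K_xN$, as this would give $\rho K\leq LN\leq K_xN$. Hence $e_{K,N}$ restricts to zero on $K_xN$, and it annihilates the term by Frobenius reciprocity.
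\end{proof}

\begin{proposition}\label{prop:theta}
For each $H\in\cU$, the map $\theta_H\colon M(H)\to\Sheaf(M)(\sub H)^H$ is bijective.
\end{proposition}

\begin{proof}
Suppose $\theta_H(m)=0$. Then $\sub H$ is covered by sets $B_{N'}(K)$ with $e_{K,N'}Rm=0$. By Lemma \ref{lem:topology}(2) there is an open normal subgroup $N$ of $H$ such that $e_{U,N}R^H_Um=0$ whenever $N\leq U\leq H$. With $a_U$ as in Lemma \ref{lem:partition},
\[
m=\sum_UI^H_U(a_U)\cdot m=\sum_UI^H_U(a_U\cdot R^H_Um)=0.
\]
Thus $\theta_H$ is injective for all $H$.

Now let $s$ be a continuous $H$-equivariant section. By Lemma \ref{lem:topology}(2) there are an open normal subgroup $N$ of $H$ and elements $m^U\in M(U)$, for $N\leq U\leq H$, such that $\theta_U(m^U)=s$ on $B_N(U)$. Put
\[
m=\sum_UI^H_U(a_Um^U).
\]
Fix $K\in\sub H$, and write $U_0=KN$, $e=e_{U_0,N}$ and $n=m^{U_0}$. We show that $m_K=s(K)$.

For any $U$ and $h\in H$, put $V=U_0\cap{}^hU$ and $D=B_N(U_0)\cap B_N({}^hU)$. Since $s$ is $H$-equivariant, the germs of both $C_hm^U$ and $n$ agree with $s$ on $D$. By \eqref{eq:germidem} and injectivity of $\theta_V$, we get $e^V_D\,RC_hm^U=e^V_D\,Rn$. The element $R(e)\cdot RC_h(a_U)$ of $A'(V)$ is a multiple of $e^V_D$. Using the Mackey formula and Frobenius reciprocity, with $h$ running over $[U_0\backslash H/U]$, we obtain
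\begin{align*}
e\,R^H_{U_0}m&=\sum_{U,h}I^{U_0}_V\big(R(e)\cdot RC_h(a_U)\cdot RC_hm^U\big)\\
&=\sum_{U,h}I^{U_0}_V\big(R(e)\cdot RC_h(a_U)\cdot Rn\big)
=e\cdot R^H_{U_0}\Big(\sum_UI^H_Ua_U\Big)\cdot n=e\,n.
\end{align*}
As $K\in B_N(U_0)$, this gives $m_K=n_K=s(K)$.
\end{proof}

\begin{theorem}\label{thm:macktosheaf}
If $\pi\supseteq\pi(G,\Lambda)$, Construction \ref{con:sheaf} defines a functor $\Sheaf\colon\Mack_\Lambda(G)\to\Weyl^\pi_\Lambda(G)$.
\end{theorem}

\begin{proof}
A continuous $V$-equivariant section over $\sub V$ has the form $\theta_V(m)$ by Proposition \ref{prop:theta}. By Lemma \ref{lem:germind} its induction to $H$ is $\theta_H(I^H_Vm)$, which is continuous. So (T3) holds. The construction is functorial because morphisms of Mackey functors are linear over the Burnside rings.
\end{proof}

\section{The equivalence}\label{sec:equivalence}

We now compare the two composites with the identity functors, and then show that the condition on $\pi$ is necessary.

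\subsection{The composite on sheaves}

Assume $\pi\supseteq\pi(G,\Lambda)$, and let $E\in\Weyl^\pi_\Lambda(G)$. The point to check is that the transfers do not interfere with the idempotents.

\begin{lemma}\label{lem:action}
The idempotent $e^H_D$ acts on $\Mackey(E)(H)$ as multiplication by the characteristic function of $D$.
\end{lemma}

\begin{proof}
Fix $K\in\sub H$. Define $\bZ'$-linear maps
\[
A'(H)\xrightarrow{\ \beta\ }A'(K/\rho K)\xrightarrow{\ \alpha\ }\End(E_K),\qquad\beta[Y]=[Y^{\rho K}],\qquad\alpha[K/L]=t^K_Lr^K_L.
\]
The map $\alpha$ is well defined by (T2) and the trivial action of $K$, and $\alpha(1)$ is the identity. For $s\in E(\sub H)^H$, formula \eqref{eq:induction} gives
\[
([H/V]s)(K)=\sum_{x\in[K\backslash(H/V)^{\rho K}]}t^K_{K_x}r^K_{K_x}s(K)=\alpha\beta[H/V]\,s(K).
\]
Hence $(as)(K)=\alpha\beta(a)\,s(K)$ for all $a\in A'(H)$. For $L\preceq K$, the mark of $\beta(a)$ at $L/\rho K$ is $\phi_L(a)$. By Lemma \ref{lem:topology}(3), such an $L$ lies in $D$ exactly when $K$ does. Comparing marks, $\beta(e^H_D)$ is $1$ if $K\in D$ and $0$ otherwise.
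\end{proof}

\begin{theorem}\label{thm:psi}
The maps $\psi(s_K)=s(K)$ define a natural isomorphism $\psi\colon\Sheaf(\Mackey(E))\to E$.
\end{theorem}

\begin{proof}
Let $s\in E(\sub H)^H$ and $K\leq H$. We have $s(K)=0$ if and only if $s$ vanishes on some $B_N(K)$. By Lemma \ref{lem:action} this says that $e_{K,N}Rs=0$ for some $N$, that is, $s_K=0$. So $\psi$ is well defined and injective on stalks. It is surjective by Lemma \ref{lem:localequiv}. It carries $\theta_H(s)$ to $s$, so it is continuous, and is thus an isomorphism of \'etale spaces. It is equivariant by construction.

In the definition of $t^K_L(s_L)$, the set $KN/LN$ is a single $K$-orbit, fixed by $\rho K$, and the base point has stabiliser $L$. So \eqref{eq:induction} gives $(I^{KN}_{LN}s)(K)=t^K_Ls(L)$. Hence $\psi$ commutes with transfers.
\end{proof}

\subsection{The composite on Mackey functors}

\begin{theorem}\label{thm:theta}
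If $\pi\supseteq\pi(G,\Lambda)$, the maps $\theta_H$ define a natural isomorphism $M\to\Mackey(\Sheaf(M))$.
\end{theorem}

\begin{proof}
They are bijective by Proposition \ref{prop:theta}. They commute with restriction and conjugation by construction, and with induction by Lemma \ref{lem:germind}.
\end{proof}

\begin{theorem}\label{thm:main}
The functor $\Mackey\colon\Weyl^\pi_\Lambda(G)\to\Mack_\Lambda(G)$ is an equivalence if and only if $\pi\supseteq\pi(G,\Lambda)$. In that case $\Sheaf$ is an inverse, and a sequence of Mackey functors is exact if and only if it is exact on every stalk.
\end{theorem}

\begin{proof}
Suppose $\pi\supseteq\pi(G,\Lambda)$. Theorems \ref{thm:psi} and \ref{thm:theta} give the equivalence. Each functor $M\mapsto M_K$ is a filtered colimit of summands of evaluation functors, so it is exact. Together these functors detect zero objects, by Proposition \ref{prop:theta}, and hence they detect exactness.

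Now suppose that some $p\in\pi(G,\Lambda)$ is not in $\pi$. A finite quotient of some compact open subgroup contains an element of order $p$. So there are $V\leq H$ in $\cU$ with $V$ normal of index $p$. As $p\notin\pi$, a subgroup $K\in\sub H$ has $\rho K\leq V$ only if $K\leq V$. By \eqref{eq:induction}, for any $E$ and any $s\in\Mackey(E)(H)$,
\[
([H/V]s)(K)=\begin{cases}p\,s(K)&\text{if }K\leq V,\\0&\text{otherwise.}\end{cases}
\]
In particular $ps=0$ implies $[H/V]s=0$. This implication fails for the element $1\in A_{\Lambda/p}(H)$, since $\Lambda/p\neq0$. So the Mackey functor $A_{\Lambda/p}$ is not in the essential image.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Examples}

\begin{example}\label{ex:discrete}
Let $G$ be discrete. Then $\{L\mid L\preceq K\}$ is the smallest neighbourhood of $K$, so a sheaf is determined by its stalks and the maps $r^K_L$. Axiom (T3) becomes the formula of Remark \ref{rem:stalkmackey}. The space $\sub_\pi G$ is the disjoint union of the open sets $\{K\mid\rho K=J\}$, each of which is the poset of finite soluble $\pi$-subgroups of $W_GJ$. For $\pi\supseteq\pi(G,\Lambda)$, Theorem \ref{thm:main} therefore reads
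\[
\Mack_\Lambda(G)\simeq\prod_{(J),\ J=\rho J}\Mack^\pi_\Lambda(W_GJ).
\]
Here $J$ runs over conjugacy classes of finite subgroups, and $\Mack^\pi$ denotes Mackey functors defined only on the finite soluble $\pi$-subgroups. For $\Lambda=\bQ$ and $\pi=\emptyset$ this is the splitting of \cite{DHLPS}. For finite $G$ and $\pi=\{p\}$ it is a form of the decomposition in \cite[Section 10]{tw95}.
\end{example}

\begin{example}
Every compact subgroup of $G=GL_n(\bQ_p)$ is conjugate into $GL_n(\bZ_p)$. So $\Mack_\Lambda(G)\simeq\Weyl_\Lambda(G)$ whenever $p$ and $|GL_n(\mathbb{F}_p)|$ are units in $\Lambda$. The sheaves supported at the trivial subgroup are the smooth representations of $G$.
\end{example}

From now on $G$ is profinite. We will use that a closed subgroup is not conjugate to a proper subgroup of itself, as one sees by comparing orders in finite quotients. By compactness, a closed subgroup that is subconjugate to $LN$ for every open normal $N$ is subconjugate to $L$.

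\begin{example}\label{ex:T}
Let $K$ be closed, $W=W_GK$, and $X$ a discrete $\Lambda W$-module. Define a Mackey functor by
\[
T_K(X)(H)=\Map_W\big((G/H)^K,X\big).
\]
Restriction and conjugation are given by precomposition, and induction by summing over fibres. The Mackey formula holds because fixed points preserve pullbacks. The Burnside ring acts by
\begin{equation}\label{eq:Taction}
(af)(gH)=\phi_{g^{-1}Kg}(a)\,f(gH).
\end{equation}
For finite groups these functors are familiar from \cite{tw90} and \cite[Section 3.4]{schwede}.
\end{example}

\begin{lemma}\label{lem:Tstalk}
Let $\pi\supseteq\pi(G,\Lambda)$. Evaluation at the identity coset gives an isomorphism of $W$-modules $T_K(X)_K\cong X$. Every subgroup in the support of $T_K(X)$ contains a conjugate of $K$.
\end{lemma}

\begin{proof}
Let $N$ be open and normal in $G$. A conjugate of $K$ inside $KN$ has the same image as $K$ in $G/N$, so it lies in $B_N(K)$. By \eqref{eq:Taction}, $e_{K,N}$ acts as the identity, and the stalk is $\colim_NT_K(X)(KN)$.

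Any $v\in X$ is fixed by $N_{KN}(K)$ for small $N$. It is then the value of a function supported on the $W$-orbit of the identity coset, which proves surjectivity. For injectivity, let $f\in T_K(X)(H)$ vanish at the identity coset. The closed sets $\{g\mid g^{-1}Kg\leq KN\}$ have intersection $N_G(K)$, so for small $N$ they lie in the open set $N_G(K)H$. Then $f$ restricts to zero on $KN$.

If $L$ contains no conjugate of $K$, then $(G/LN)^K$ is empty for small $N$, so the stalk at $L$ vanishes.
\end{proof}

\subsection{Transfers cannot be avoided}

We recall some facts on $\Weyl_\Lambda(G)$, see \cite[Section 5.1]{BS} and \cite{BSsheaves}. The orbit of $K$ is a closed copy of $G/N_G(K)$ in $\sub_\emptyset G$. Taking the stalk at $K$ identifies the Weyl sheaves supported on this orbit with the discrete $\Lambda W_GK$-modules. The inverse $\Sky_K$ is exact and right adjoint to the stalk functor on all Weyl sheaves.

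Our invariant is the \textbf{Cartan cokernel} of a category of finite-dimensional modules over a finite-dimensional algebra. This is its Grothendieck group modulo the classes of projectives. For a finite group algebra over an algebraically closed field of characteristic $p$, and hence for each of its blocks, it is a $p$-group \cite[Section 16.1, Theorem 35]{serre}. The number $2p-1$ below can also be seen in Bouc's formula for the Cartan determinant of a Mackey algebra \cite[Theorem 2.28]{bouc}.

\begin{lemma}\label{lem:cartan}
Let $k$ be a field of characteristic $p$ and $Q$ a finite group of order divisible by $p$. The Cartan cokernel of the category of finite-dimensional $Q$-Mackey functors over $k$ surjects onto $\bZ/(2p-1)$.
\end{lemma}

\begin{proof}
Choose $C\leq Q$ of order $p$, and put $\lambda(M)=p\dim M(C)-\dim M(1)$. This is additive in short exact sequences. The projective $C$-Mackey functors $P_1$ and $P_C$ have local endomorphism rings $kC$ and $k[x]/(x^2)$. So every finite-dimensional projective $C$-Mackey functor is a sum of copies of them. Their dimensions at $(C,1)$ are $(1,p)$ and $(2,1)$, so $\lambda$ takes the values $0$ and $2p-1$ on them.

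Restriction from $Q$ to $C$ takes the functors $P_H$ to sums of copies of $P_1$ and $P_C$. Hence $\lambda$ is divisible by $2p-1$ on all projectives. On the other hand $\lambda(T_C(k))=p$, which is a unit modulo $2p-1$.
\end{proof}

\begin{theorem}\label{thm:noequiv}
For profinite $G$, there is a $\Lambda$-linear equivalence between $\Mack_\Lambda(G)$ and $\Weyl_\Lambda(G)$ if and only if $\pi(G,\Lambda)=\emptyset$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:main}. Suppose that there is such an equivalence and that $p\in\pi(G,\Lambda)$. Choose a ring map from $\Lambda$ to an algebraically closed field $k$ of characteristic $p$. Passing to objects equipped with a $\Lambda$-algebra map from $k$ to their endomorphisms, we get an equivalence $\Mack_k(G)\simeq\Weyl_k(G)$.

We first find an open normal subgroup of order prime to $p$. The category $\Weyl_k(G)$ now has enough projectives. So there is a projective sheaf $E$ with a nonzero $G$-map $\varepsilon\colon E_1\to k$ from its stalk at the trivial subgroup. Choose $v$ with $\varepsilon(v)=1$, and an open normal subgroup $N$ fixing $v$. Let $N'\leq N$ be open and normal in $G$. Since $\Sky_1$ is exact, $\varepsilon$ lifts through the augmentation $k[G/N']\to k$. The image of $v$ is $N$-fixed, so its augmentation is a multiple of $[N:N']$. Hence $p$ does not divide $[N:N']$. Thus $N$ has order prime to $p$, and $p$ divides the order of $Q=G/N$.

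We next pass to objects of finite length. Their category is the direct sum of its blocks, which are obtained by linking two simple objects whenever they are composition factors of a common indecomposable. Let $\cF$ consist of the finite length Mackey functors that vanish at all $H$ not containing $N$. This is the category of finite-dimensional $Q$-Mackey functors. We claim that it is a sum of blocks.

Take $\pi=\{p\}$ and let $M$ be indecomposable of finite length. The restrictions of each $e^G_D$ define an idempotent endomorphism of $M$. By \eqref{eq:germidem} and Lemma \ref{lem:topology}(4), the groups $\rho K$ for $K$ in the support of $M$ are all conjugate. Since $\rho N=N$, we have $N\leq K$ exactly when $N\leq\rho K$. So either every subgroup in the support contains $N$, or none does. In the first case $M\in\cF$ by Proposition \ref{prop:theta}. In the second case $M$ has no composition factor in $\cF$, because stalks are exact and the support of a nonzero object of $\cF$ is a nonempty set of subgroups containing $N$. This proves the claim.

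On the other side, an indecomposable object of $\Weyl_k(G)$ is supported on a single orbit, by Lemma \ref{lem:topology}(4) with $\pi=\emptyset$. So each block of finite length Weyl sheaves is a block of finite length discrete $kW$-modules, for some $W=W_GK$. The group $W$ has an open normal subgroup of order prime to $p$. Any simple discrete module is therefore fixed by an open normal subgroup $N_1$ of order prime to $p$. Averaging over $N_1$ splits off the $k[W/N_1]$-modules as a direct factor of the category. Hence each block is a block of a finite group algebra.

It follows that $\cF$ is equivalent to a finite sum of blocks of finite group algebras over $k$. Its Cartan cokernel is then a $p$-group, contradicting Lemma \ref{lem:cartan}.
\end{proof}

The box product on $\Mack_\Lambda(G)$ is Day convolution for the product of finite $G$-sets. Its unit is $A_\Lambda$, whose endomorphism ring is $A_\Lambda(G)$. Each $P_H$ is self-dual, and composing the duality spans shows that its dimension, the trace of its identity, is $[G/H]$.

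\begin{proposition}\label{prop:site}
If $G$ is profinite and $\pi(G,\Lambda)\neq\emptyset$, then $\Mack_\Lambda(G)$ is not symmetric monoidally equivalent to the category of modules over a sheaf of commutative rings $\mathcal{O}$ on a site.
\end{proposition}

\begin{proof}
Let $p\in\pi(G,\Lambda)$. A dualisable $\mathcal{O}$-module is locally a summand of a finite free module \cite{stacks}. Its dimension $d$ is thus locally the trace of an idempotent matrix $e$. Since $\tr(e)^p\equiv\tr(e^p)=\tr(e)$ modulo $p$, the element $d^p-d$ acts as zero on $\mathcal{O}/p$.

Now choose an open normal subgroup $N$ of index $n$ divisible by $p$. The dimension $d=[G/N]$ of $P_N$ satisfies $d^2=nd$. So $d^p-d$ acts on $A_\Lambda/p$ as $-d$, which is not zero.
\end{proof}

\subsection{Simple Mackey functors}

Let $k$ be a field of characteristic $p>0$ and take $\pi=\{p\}$, so that $\rho=O^p$. For a closed subgroup $K$ with $J=\rho K$, the index $[N_G(J):K]$ is the least common multiple of the indices $[N_G(J):N_H(J)]$ over open $H\geq K$. Hence $K$ is $p$-open if and only if $[N_H(J):K]$ is prime to $p$ for some open $H\geq K$.

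\begin{proposition}\label{prop:socle}
Let $K$ be $p$-open and $X$ a simple discrete $kW_GK$-module. Then $T_K(X)$ has a unique simple subfunctor $S_{K,X}$, and its stalk at $K$ is $X$.
\end{proposition}

\begin{proof}
A nonzero element of $T_K(X)$ has a conjugate that is nonzero at the identity coset. So by Lemma \ref{lem:Tstalk}, every nonzero subfunctor $M$ has nonzero stalk at $K$, and this stalk is $X$ by simplicity. It remains to find a nonzero element lying in every such $M$.

Put $J=\rho K$ and fix $0\neq v\in X$. Choose an open $H\geq K$ such that $N_H(K)$ fixes $v$ and $[N_H(J):K]$ is prime to $p$. Let $f\in T_K(X)(H)$ take the value $v$ at the identity coset and vanish outside its $W_GK$-orbit. By \eqref{eq:Taction}, $af=\phi_K(a)f=\phi_J(a)f$ for all $a\in A_k(H)$.

As $M_K=X$, the proof of Lemma \ref{lem:Tstalk} gives an open $U$ with $K\leq U\leq H$ and $R^H_Uf\in M(U)$. The $H$-conjugates of $J$ inside $U$ fall into finitely many $U$-conjugacy classes, and each is its own image under $\rho$. By Lemma \ref{lem:topology}(4) there is a $U$-invariant clopen set $D\subseteq\sub U$ which contains the class of $J$ and misses the others. By \eqref{eq:markind},
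\[
\phi_J(I^H_Ue^U_D)=[N_H(J):N_U(J)],
\]
which is prime to $p$ since $K\leq N_U(J)$. So $I^H_U(e^U_DR^H_Uf)=I^H_U(e^U_D)f$ is a nonzero multiple of $f$ lying in $M(H)$.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $M$ be a simple Mackey functor over $k$. Its support contains a $p$-open subgroup $K$ which is subconjugate to every subgroup in the support.
\end{proposition}

\begin{proof}
Choose an open normal subgroup $N$ such that $M$ is nonzero at some subgroup containing $N$, and let $H$ be a minimal such subgroup. Then $M(H\cap{}^gH)=0$ for $g\notin N_G(H)$. Consider an operator $I^H_VC_gR$ on $M(H)$, where $V\leq H\cap{}^gH$. It factors through $M(H\cap{}^gH)$. So it is zero unless $g\in N_G(H)$, in which case it equals $[H/V]C_g$.

Fix $0\neq m\in M(H)$. As $m$ generates $M$, the Mackey formula shows that $M(H)$ is spanned by the images of $m$ under these operators. Hence $M(H)$ is finitely generated over $A_k(H)$. By Proposition \ref{prop:theta} there is an $L\in\sub H$ with $m_L\neq0$. Put $J=\rho L$, and let $K/J$ be a Sylow pro-$p$ subgroup of $N_H(J)/J$ containing $L/J$. Then $\rho K=J$, and $K$ is $p$-open.

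We claim that $K$ is subconjugate to every open $U$ with $M(U)\neq0$. Each of $M(H)$ and $M(U)$ generates $M$. So $M(H)$ is spanned by the images of composites of structure maps $M(H)\to M(U)\to M(H)$. By the Mackey formula, these are sums of operators $I^H_VC_gR$ with $V$ subconjugate to $U$ in $G$. Thus $M(H)=\fa M(H)$, where $\fa\subseteq A_k(H)$ is the ideal spanned by the classes $[H/V]$ for such $V$. By Nakayama's lemma some $a\in\fa$ acts as the identity on $M(H)$.

Let $D=\{L'\in\sub H\mid\phi_{L'}(a)=0\}$. This is invariant, and it is clopen by Lemma \ref{lem:topology}(3), since $\phi_{L'}=\phi_{\rho L'}$ over $k$. All marks of $e^H_Da$ vanish, so it is nilpotent by Theorem \ref{thm:dress}(1). But it acts on $M(H)$ as $e^H_D$ does, so $e^H_Dm=0$. By \eqref{eq:germidem}, $L\notin D$. Therefore $\phi_K(a)=\phi_L(a)\neq0$, and $K$ fixes a point of $H/V$ for some $V$ subconjugate to $U$. This proves the claim.

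If $L'$ is in the support, then $M(L'N')\neq0$ for all small open normal $N'$. So $K$ is subconjugate to $L'$. Taking $L'=L\leq K$ shows that $K=L$, which is in the support.
\end{proof}

\begin{theorem}\label{thm:simple}
Every simple $G$-Mackey functor over $k$ is isomorphic to $S_{K,X}$ for some $p$-open subgroup $K$ and some simple discrete $kW_GK$-module $X$. The pair $(K,X)$ is unique up to conjugacy and isomorphism.
\end{theorem}

\begin{proof}
Let $M$ be simple, let $K$ be as in Proposition \ref{prop:minimal}, and put $X=M_K$. This is a discrete $kW_GK$-module. Define
\[
M(H)\lra T_K(X)(H),\qquad m\longmapsto\big(gH\mapsto(C_gm)_K\big).
\]
These maps commute with restriction and conjugation. The stalks of $M$ at proper subgroups of $K$ vanish, so only the $K$-fixed cosets contribute to the sum in Lemma \ref{lem:germind}. Hence the maps commute with induction as well.

The resulting morphism is the identity on the stalk at $K$, so it embeds $M$ in $T_K(X)$. If $X'$ is a nonzero submodule of $X$, then $M\cap T_K(X')$ has stalk $X'$ at $K$, by exactness of stalks. This subfunctor is nonzero, so it is $M$, and $X'=X$. Thus $X$ is simple and $M\cong S_{K,X}$.

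Finally, by Lemma \ref{lem:Tstalk} and Proposition \ref{prop:socle}, the conjugates of $K$ are the minimal members of the support of $S_{K,X}$, and $X$ is the stalk at $K$. This gives uniqueness.
\end{proof}

\begin{example}
In a pro-$p$ group the $p$-open subgroups are the open ones. So in characteristic $p$ there is exactly one simple Mackey functor for each conjugacy class of open subgroups. In contrast, for $p$ odd the subgroup $\{\pm1\}$ of $\bZ_p\rtimes\{\pm1\}$ is $p$-open, since it is its own normaliser and has no nontrivial $p$-quotient. It gives a simple Mackey functor although its index is $p^\infty$.
\end{example}

\end{document}
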